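# Partial regularity for nondifferentiable elliptic equations by a single blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Huang proved that viscosity solutions of $F(D^2u,x)=f(x)$ are $C^{2,\alpha}$ on an open set of full measure when the data are Hölder continuous and $F$ has convex or concave tangent operators. We give a short proof, with the same hypotheses and the same range of exponents. A family of weights reduces the theorem to one blow-up at an extremal radius, which replaces the usual iteration of an improvement-of-flatness lemma. A change of weight also yields their partial $W^{2,\mathrm{VMO}}$ theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $\mathcal S$ be the space of symmetric $n\times n$ matrices with the operator norm. Fix $0<\lambda\le\Lambda$. We call an operator $F$ *elliptic* if it is continuous and
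$$\lambda\|X\|\le F(M+X,x)-F(M,x)\le\Lambda\|X\|\qquad\text{whenever }X\ge0 .$$
Such an operator is $\Lambda$-Lipschitz in $M$. *Solution* means continuous viscosity solution, and *quadratic* means polynomial of degree at most two.

We say that $F$ *has tangent operators on* $E\subset\mathcal S$ if there is a nondecreasing function $\omega$ with $\omega(0+)=0$ and the following property. For each $M\in E$ and $x\in\Omega$, some convex or concave elliptic operator $T=T_{M,x}:\mathcal S\to\mathbb R$ satisfies
$$|F(M+X,x)-T(X)|\le\omega(\|X\|)\,\|X\|\qquad\text{for }\|X\|\le1. \tag{1}$$
Hypothesis (H1) of Gutiérrez and Huang [GH] says that this holds on every bounded set $E$. Their hypothesis (H2) says that it holds on $E=\mathcal S$.

Let $\alpha_0=\alpha_0(n,\lambda,\Lambda)\in(0,1)$ be the Evans–Krylov exponent. The main theorem of [GH] is the following.

**Theorem 1** ([GH, Theorem 1.1]). *Let $F$ be elliptic and have tangent operators on every bounded subset of $\mathcal S$. Let $0<\alpha<\alpha_0$ and $f\in C^\alpha(\Omega)$, and assume that*
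$$|F(M,x)-F(M,x')|\le A(1+\|M\|)\,|x-x'|^\alpha\qquad(M\in\mathcal S,\ x,x'\in\Omega).$$
*If $u$ solves $F(D^2u,x)=f(x)$ in $\Omega$, then $u$ is locally $C^{2,\alpha}$ on an open set $\Omega_1\subset\Omega$ with $|\Omega\setminus\Omega_1|=0$.*

Their second theorem allows rougher data. Put
$$\beta(x,x')=\sup_{M\in\mathcal S}\frac{|F(M,x)-F(M,x')|}{1+\|M\|}.$$

**Theorem 2** ([GH, Theorem 1.2]). *Let $F$ be elliptic and have tangent operators on $\mathcal S$, and let $f\in C(\Omega)$. Assume that for some function $\iota$ with $\iota(0+)=0$,*
$$\Big(\frac1{|B_r|}\int_{B_r(x)}\beta(z,x)^n\,dz\Big)^{1/n}\le\frac{\iota(r)}{\log(2/r)}\qquad(B_r(x)\subset\Omega,\ r\le1). \tag{2}$$
*If $u$ solves $F(D^2u,x)=f(x)$ in $\Omega$, then $u\in W^{2,\mathrm{VMO}}_{\rm loc}(\Omega_2)$ for an open set $\Omega_2\subset\Omega$ with $|\Omega\setminus\Omega_2|=0$.*

### Previous work

Savin [Sa] proved that flat solutions are $C^{2,\alpha}$ when $F$ is smooth. Armstrong, Silvestre and Smart [ASS] proved partial regularity, with a bound on the dimension of the singular set, for $F(D^2u)=0$ with $DF$ uniformly continuous. Dos Prazeres and Teixeira [PT] treated flat solutions for $C^1$ operators with Hölder data by compactness.

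For nondifferentiable $F$, Sobral and Teixeira [ST] proved partial regularity for $F(D^2u)=0$ under a more general condition on the tangent equations. Chu [Ch] showed that some condition is needed: for $n\ge5$, a uniformly elliptic equation can have a solution whose singular set has positive measure. The only earlier proof of Theorems 1 and 2 that I know is the one in [GH].

The $C^{2,\alpha}$ arguments of [GH], [PT] and [ST] all follow Caffarelli's scheme [Ca]:

1. Prove an improvement-of-flatness lemma. In [PT] and [ST] this is done by compactness. In [GH] it uses an auxiliary Dirichlet problem, boundary Hölder estimates and the ABP estimate.
2. Correct the approximating quadratic so that it solves the frozen equation exactly.
3. Iterate, checking that each rescaled equation satisfies the hypotheses again. Under (H1) one must also control the accumulated Hessians.
4. Sum the resulting series of quadratics and estimate its tails.

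### What is new

The contribution of this paper is the proof. It replaces these four steps by a minimality argument based on the weights
$$w_r(z)=r^{2+\alpha}+6|z|^2\big(|z|^\alpha-r^\alpha\big)_+,\qquad r\ge0. \tag{3}$$
We take the least $r$ for which $|u-P|\le Nw_r$ for some quadratic $P$, with $N$ suitably chosen. Since $w_0=6|z|^{2+\alpha}$, the statement $r=0$ is exactly the desired estimate.

Lowering $r$ tightens the bound near the origin, but *loosens* it far away by a multiple of $|z|^2$. This leaves room to add a quadratic to $P$. If $r>0$, a blow-up supplies a quadratic that lowers $r$, which is a contradiction.

There is no induction on scales and no series to sum. The polynomial $P$ is never required to solve an equation, and the bound on $D^2P$ needed for (H1) is immediate.

Proving Schauder estimates by blow-up and a Liouville theorem is an idea of Simon [Si], whose argument assumes that the $C^{2,\alpha}$ norm is finite. Serra [Se] developed a version for viscosity solutions, which compares approximating polynomials across dyadic scales. The rescaling of the operator used below is that of [Sa, PT], and we start from a point of twice differentiability as in [GH]. I have not seen the weights (3) used before.

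Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2, without the $L^p$-viscosity theory that [GH] uses to identify the weak Hessian. The dimension bound and the examples in [GH, Theorems 1.3–1.6] are not treated here.

## 2. Classical facts

We use four standard results, all of which are also used in [GH].

- **Krylov–Safonov** [CC, Proposition 4.10]. If $H$ is elliptic and $H(D^2v,y)=0$ in $B_{2R}$, then
$$\|v\|_{C^\gamma(B_R)}\le C\big(\sup|v|+\sup|H(0,\cdot)|\big),$$
where $\gamma=\gamma(n,\lambda,\Lambda)>0$ and $C=C(n,\lambda,\Lambda,R)$.
- **Stability** [CC, Proposition 2.9]. If elliptic operators and their solutions converge locally uniformly, then the limit function solves the limit equation.
- **Evans–Krylov** [CC, Theorem 6.6]. If $T$ is elliptic and convex or concave, and $T(D^2v)=0$ in $B_1$, then
$$\|v\|_{C^{2,\alpha_0}(B_{1/2})}\le C(n,\lambda,\Lambda)\big(\sup|v|+|T(0)|\big).$$
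- **Twice differentiability** [Tr, CCKS]. A solution of an elliptic equation has a second-order Taylor expansion at almost every point.

We also need two elementary estimates. By equivalence of norms and scaling, every quadratic $P$ satisfies
$$r|DP(x)|+r^2\|D^2P\|\le C\sup_{B_r(x)}|P|. \tag{4}$$

Next, suppose that $H$ is elliptic, $H(D^2v,y)=0$ near $\overline B_r$, and $|v|\le tr^2$ on $B_r$, where $t>0$. Then
$$\sup_{B_r}|H(0,\cdot)|\le6\Lambda t+\operatorname*{osc}_{B_r}H(0,\cdot). \tag{5}$$
Indeed, $v-3t|y|^2$ attains its maximum over $\overline B_r$ at an interior point. There $H(6tI,\cdot)\ge0$, so $H(0,\cdot)\ge-6\Lambda t$. Symmetrically, $H(0,\cdot)\le6\Lambda t$ at some point.

The first three results combine in the usual way.

**Lemma 3.** *Let $0<\alpha<\alpha_0$ and $R_j\to\infty$. Let $H_j$ be elliptic, and suppose that*
$$H_j(D^2v_j,y)=0\quad\text{and}\quad|v_j(y)|\le C(1+|y|^{2+\alpha})\qquad\text{in }B_{R_j}.$$
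*Suppose that $H_j(X,y)-T_j(X)\to0$ locally uniformly in $(X,y)$, where each $T_j$ is elliptic and convex or concave. Then a subsequence of $v_j$ converges locally uniformly to a quadratic.*

*Proof.* By (5) with $r=1$, the numbers $T_j(0)$ are bounded. The $T_j$ are $\Lambda$-Lipschitz. So along a subsequence $T_j$, and hence $H_j$, converges locally uniformly to a convex or concave elliptic operator $T$.

By Krylov–Safonov and stability, a further subsequence of $v_j$ converges locally uniformly to a solution $v$ of $T(D^2v)=0$ in $\mathbb R^n$. Evans–Krylov, applied to $R^{-2}v(R\,\cdot)$ with $R\ge1$, gives
$$[D^2v]_{C^{\alpha_0}(B_{R/2})}\le CR^{-\alpha_0}\big(R^\alpha+|T(0)|\big).$$
Letting $R\to\infty$ shows that $D^2v$ is constant. ∎

## 3. Proof of Theorem 1

It suffices to show that $u$ is $C^{2,\alpha}$ near each point where it has a second-order Taylor polynomial $P_*$. The union of these neighbourhoods is then open and has full measure.

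Take the point to be the origin, replace $u$ by $u-P_*$, and put $G(M,x)=F(M+D^2P_*,x)-f(x)$. Then
$$G(D^2u,x)=0,\qquad u(x)=o(|x|^2). \tag{6}$$
The operator $G$ has tangent operators on $\{\|M\|\le1\}$, with some modulus $\omega$. For some constant $K$ and all $x,x'$ near $0$,
$$|G(M,x)-G(M,x')|\le K|x-x'|^\alpha\qquad\text{if }\|M\|\le1. \tag{7}$$

**Step 1: the least admissible radius.** For small $\rho>0$ put
$$\varepsilon=\Big(\rho^\alpha+\rho^{-2}\sup_{B_{2\rho}}|u|\Big)^{1/2},\qquad N=\varepsilon\rho^{-\alpha}.$$
As $\rho\to0$, we have $\varepsilon\to0$ and $N\ge1/\varepsilon\to\infty$. Assume $\varepsilon\le1$. Call $r\in[0,\rho]$ *admissible at* $x\in B_\rho$ if some quadratic $P$ satisfies
$$|u(x+z)-P(z)|\le Nw_r(z)\qquad\text{for }|z|\le\rho. \tag{8}$$

The radius $r=\varepsilon^{1/3}\rho$ is admissible with $P=0$, because $Nr^{2+\alpha}\ge\varepsilon^2\rho^2\ge\sup_{B_{2\rho}}|u|$.

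Every $P$ satisfying (8) has $|P|\le8\varepsilon\rho^2$ on $B_\rho$. By (4),
$$\|D^2P\|\le C\varepsilon. \tag{9}$$
The same bound on $P$ shows that the pairs $(r,P)$ satisfying (8) form a compact set. So there is a least admissible radius at $x$, and it is at most $\varepsilon^{1/3}\rho$.

*We claim that if $\rho$ is small enough, this radius is $0$ at every $x\in B_\rho$.*

**Step 2: blow-up.** Otherwise there are $\rho_j\to0$ and points $x_j\in B_{\rho_j}$ whose least admissible radii $r_j$ are positive. Let $P_j$ be corresponding quadratics, and put
$$M_j=D^2P_j,\qquad t_j=N_jr_j^\alpha,\qquad R_j=\rho_j/r_j .$$
By Step 1, $M_j\to0$, $t_j\le\varepsilon_j\to0$ and $R_j\to\infty$. Define
$$v_j(y)=\frac{u(x_j+r_jy)-P_j(r_jy)}{t_jr_j^2},\qquad H_j(X,y)=\frac{G(M_j+t_jX,\;x_j+r_jy)}{t_j}, \tag{10}$$
and $T_j(X)=T_{M_j,x_j}(t_jX)/t_j$, where $T_{M_j,x_j}$ is a tangent operator of $G$.

The operators $H_j$ and $T_j$ are elliptic. In $B_{R_j}$ we have $H_j(D^2v_j,y)=0$ and, by (8), $|v_j|\le w_1$. For $(X,y)$ in a bounded set and $j$ large, (7) and (1) give
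$$|H_j(X,y)-T_j(X)|\le\frac{K|y|^\alpha}{N_j}+\omega(t_j\|X\|)\,\|X\|\longrightarrow0 .$$
By Lemma 3, we may assume that $v_j$ converges locally uniformly to a quadratic $Q$.

**Step 3: a smaller admissible radius.** On $\overline B_1$ we have $|Q|\le w_1=1$. So the second-order part of $Q$, which is $\frac12(Q(y)+Q(-y))-Q(0)$, is at most $2$ in absolute value on the unit sphere. Hence there is $L\ge1$ such that
$$|Q(y)|\le3|y|^2-1\qquad\text{for }|y|\ge L. \tag{11}$$

Define $\theta\in(0,1)$ by $\theta^\alpha=\frac12$. For $L\le|y|\le R_j$,
$$|v_j-Q|\le w_1+3|y|^2-1=6|y|^2\big(|y|^\alpha-\tfrac12\big)\le w_\theta .$$
For $|y|\le L$ and $j$ large, uniform convergence gives $|v_j-Q|\le\theta^{2+\alpha}\le w_\theta$.

Thus $|v_j-Q|\le w_\theta$ for all $|y|\le R_j$. Since $t_jr_j^2\,w_\theta(z/r_j)=N_jw_{\theta r_j}(z)$, the radius $\theta r_j$ is admissible at $x_j$, with the quadratic $P_j+t_jr_j^2Q(\cdot/r_j)$. This contradicts the minimality of $r_j$ and proves the claim.

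**Step 4: conclusion.** Fix $\rho$ as in the claim. For every $x\in B_\rho$ there is a quadratic $P_x$ with
$$|u(y)-P_x(y)|\le6N|y-x|^{2+\alpha}\qquad\text{for }|y-x|\le\rho .$$
In particular $u$ is differentiable at $x$, with $Du(x)=DP_x(x)$.

Let $x,x'\in B_{\rho/4}$ and $d=|x-x'|>0$. Then $|P_{x'}-P_x|\le CNd^{2+\alpha}$ on $B_d(x')$, so (4) gives
$$|Du(x')-DP_x(x')|\le CNd^{1+\alpha},\qquad\|D^2P_{x'}-D^2P_x\|\le CNd^\alpha .$$
The first inequality shows that $Du$ is differentiable at $x$, with $D^2u(x)=D^2P_x$. The second then shows that $D^2u\in C^\alpha(B_{\rho/4})$. ∎

## 4. Proof of Theorem 2

Again it suffices to work near a point of twice differentiability, and we normalize as in (6). Now $G$ has tangent operators on all of $\mathcal S$.

**Step 1: condition (2) is a pointwise condition.** Let $x,x'$ be near $0$ and $d=|x-x'|>0$. The ball with diameter $[x,x']$ lies in both $B_d(x)$ and $B_d(x')$. Take $L^n$ averages over $z$ in this ball in the inequality $\beta(x,x')\le\beta(z,x)+\beta(z,x')$. By (2),
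$$\beta(x,x')\le\frac{4\,\iota(d)}{\log(2/d)} .$$

Combine this with the continuity of $f$ and with $u=o(|x|^2)$. We obtain a positive nondecreasing function $\varphi$ on $(0,1]$, with $\varphi(0+)=0$, such that for small $r$ and $x,x'$ near $0$,
$$\begin{gathered}\sup_{B_{2r}}|u|\le r^2\varphi(r)^2,\\ |G(M,x)-G(M,x')|\le\varphi(r)^2\quad\text{if }|x-x'|\le r\text{ and }\|M\|\le\log(1/r).\end{gathered} \tag{12}$$

Fix $\alpha\in(0,\alpha_0)$. We may assume that $\varphi(r)/r^\alpha$, and hence $\varphi(r)/r$, is nonincreasing. To arrange this, replace $\varphi(r)$ by $\sup_{0<s\le1}\varphi(s)\min\{1,(r/s)^\alpha\}$. This is a nondecreasing majorant of $\varphi$, and it tends to $0$ because it is at most $\varphi(\sqrt r)+\varphi(1)r^{\alpha/2}$.

**Step 2: halving the radius.** For $0<r\le\rho$, define admissibility by (8) with $Nw_r$ replaced by
$$W_r(z)=r^2\varphi(r)+6|z|^2\int_r^{\max(r,|z|)}\frac{\varphi(s)}s\,ds .$$
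Let $\rho$ be small. The radius $r_0=\varphi(\rho)^{1/3}\rho$ is admissible with $P=0$, because
$$r_0^2\varphi(r_0)\ge r_0^3\,\varphi(\rho)/\rho=\rho^2\varphi(\rho)^2 .$$
If $r$ is admissible with the quadratic $P$, then $|P|\le8\rho^2\varphi(\rho)\log(1/r)$ on $B_\rho$. Since $\varphi(\rho)$ is small, (4) gives
$$\|D^2P\|\le\tfrac12\log(1/r). \tag{13}$$

*We claim that for small $\rho$, if $r\le r_0$ is admissible at $x\in B_\rho$, then so is $r/2$.*

Otherwise take counterexamples $(\rho_j,x_j,r_j,P_j)$ with $\rho_j\to0$. Define $M_j,R_j,v_j,H_j,T_j$ as in Section 3, now with $t_j=\varphi(r_j)\to0$. Then $R_j\ge\varphi(\rho_j)^{-1/3}\to\infty$. Also $|v_j|\le1$ on $B_1$, and $|v_j|\le1+\frac6\alpha|y|^{2+\alpha}$ on $B_{R_j}$.

Fix $R\ge1$ and let $\|X\|,|y|\le R$. For large $j$, (13) gives $\|M_j+t_jX\|\le\log\frac1{Rr_j}$. So by (12) and (1),
$$|H_j(X,y)-T_j(X)|\le\frac{\varphi(Rr_j)^2}{t_j}+R\,\omega(Rt_j)\le R^2t_j+R\,\omega(Rt_j)\longrightarrow0 .$$
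By Lemma 3, we may assume that $v_j$ converges locally uniformly to a quadratic $Q$. As before, $Q$ satisfies (11).

Because $\varphi(s)/s$ is nonincreasing,
$$W_{r/2}(ry)\ge W_r(ry)+r^2\varphi(r)(3|y|^2-1)\quad\text{for }|y|\ge1,\qquad W_{r/2}\ge\tfrac18r^2\varphi(r).$$
Use the first inequality and (11) for $|y|\ge L$. Use the second inequality and uniform convergence for $|y|\le L$. For large $j$, this shows that $r_j/2$ is admissible with $P_j+t_jr_j^2Q(\cdot/r_j)$, and the claim follows.

Fix $\rho$ as in the claim. Every radius $r=2^{-k}r_0$ is then admissible at every $x\in B_\rho$. If $P$ is a corresponding quadratic, then $v(z)=u(x+z)-P(z)$ solves $H(D^2v,z)=0$, where $H(X,z)=G(D^2P+X,x+z)$. By admissibility, (5), (12) and (13),
$$|v|\le r^2\varphi(r)\quad\text{and}\quad|H(0,\cdot)|\le C\varphi(r)\qquad\text{in }B_r. \tag{14}$$

**Step 3: from (14) to VMO.** We use two more classical results. Cubes have sides parallel to the axes, and $g_J$ denotes the mean of $g$ over $J$.

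- **Measure estimate** ([CC, Lemma 7.8], rescaled). Let $H$ be elliptic. Suppose that $H(D^2v,z)=0$, $|v|\le t\ell^2$ and $|H(0,\cdot)|\le t$ in $B=B_{6\sqrt n\,\ell}$. Then for all $y$ in at least three quarters, by measure, of the concentric cube of side $\ell$, there is an affine function $a$ with $|v(z)-a(z)|\le C(n,\lambda,\Lambda)\,t\,|z-y|^2$ on $B$.
- **John–Strömberg** [Jo, St]. Let $g$ be continuous on a cube $J_0$. Suppose that each subcube $J$ has a constant $c_J$ such that $|g-c_J|\le t$ on at least three quarters of $J$. Then $\int_{J_0}|g-g_{J_0}|^2\le C(n)\,t^2|J_0|$.

Let $u_h=u*\zeta_h$ be a standard mollification. Let $J\subset B_\rho$ be a cube with centre $x$ and side $\ell$, and suppose that $m=\max(\ell,h)$ is small. Choose $r=2^{-k}r_0$ in $[6\sqrt n\,m,\,12\sqrt n\,m]$, and take $P$ and $v$ as in (14). Note that $\varphi(r)\le C\varphi(m)$.

For $x+y\in J$ and every affine function $a$,
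$$\|D^2u_h(x+y)-D^2P\|=\big\|\big((v-a)*D^2\zeta_h\big)(y)\big\|\le Ch^{-2}\sup_{B_h(y)}|v-a| .$$
If $\ell\le h$, take $a=0$ and use (14). If $\ell>h$, take $a$ from the measure estimate, which applies with $t=C\varphi(\ell)$ by (14). In both cases
$$\|D^2u_h-D^2P\|\le C\varphi(m)\qquad\text{on at least three quarters of }J.$$

Now let $J_0\subset B_\rho$ be a cube of small side $\ell_0$, and let $h\le\ell_0$. Applying John–Strömberg to each entry of $D^2u_h$ gives
$$\frac1{|J_0|}\int_{J_0}\|D^2u_h-(D^2u_h)_{J_0}\|^2\le C\varphi(\ell_0)^2. \tag{15}$$

Fix a test function $\psi$ supported in $J_0$ with $\int\psi=1$. The integrals $\int\psi\,D^2u_h=\int u_h\,D^2\psi$ stay bounded as $h\to0$. By (15), so do the means $(D^2u_h)_{J_0}$, and hence $D^2u_h$ is bounded in $L^2(J_0)$.

The distributional Hessian $D^2u$ therefore lies in $L^2(J_0)$, and it satisfies (15) by weak lower semicontinuity. Since $\varphi(0+)=0$, it has vanishing mean oscillation near the origin. It then lies locally in every $L^p$ with $p<\infty$, so $u$ and $Du$ are continuous there. Thus $u\in W^{2,\mathrm{VMO}}$ near the origin. ∎
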